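\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.2in,top=1.0in,right=1.2in,bottom=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\injdim}{inj.dim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\EE}{E}
\newcommand{\fp}{\mathfrak{p}}
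\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title[Injective dimension over regular rings]{Injective dimension of $F$-modules, $D$-modules and local cohomology over regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a regular Jacobson ring. We prove that $\injdim_R(M)=\dim\Supp_R(M)$ when
\begin{enumerate}
\item $R$ has characteristic $p>0$ and $M$ is an $F_R$-finite $F_R$-module; or
\item $R$ is of finite type over a field $k$ of characteristic $0$ and $M$ is any finitely generated $D(R,k)$-module; or
\item $R$ is an excellent $\QQ$-algebra and $M$ is a local cohomology module of $R$.
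\end{enumerate}
We also give an exact formula for the injective dimension of local cohomology modules of smooth $\ZZ$-algebras, and we determine which of the two possible values occurs over a power series ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a noetherian regular ring and let $\cT$ be a Lyubeznik functor, for instance $\HH^{i_1}_{I_1}\cdots\HH^{i_r}_{I_r}(-)$. When $R$ contains a field, the work of Huneke--Sharp \cite{HS} and Lyubeznik \cite{Lyu93,Lyu97} gives $\injdim_R(\cT(R))\leq\dim\Supp_R(\cT(R))$. Hellus \cite{Hel} showed that the inequality can be strict and asked when it is an equality.

Puthenpurakal \cite{Put} proved equality for polynomial rings in characteristic $0$. Zhang \cite{Zha} extended this to holonomic $D$-modules over such rings, and proved it for $F$-finite $F$-modules over regular rings of finite type over an infinite field of characteristic $p$. Recently Islam \cite{Isl} obtained equality for $\cT(R)$ when $R$ is a regular affine domain in characteristic $0$. Beyond affine algebras, the lower bound $\dim\Supp-1$ was proved for several classes of modules in equal characteristic by Dorreh \cite{Dor}, Switala--Zhang \cite{SZ} and Islam \cite{Isl}. In unramified mixed characteristic, Zhou \cite{Zho} proved the upper bound $\dim\Supp+1$ for local cohomology, and this bound is attained \cite{HNPW}. We know of no earlier lower bound in mixed characteristic.

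In this paper we remove the holonomicity and finite type hypotheses from Zhang's theorem, and we find its counterpart over $\ZZ$. Our main results follow.

\begin{theorem}[Theorems \ref{thm:F}, \ref{thm:D} and \ref{thm:excellent}]\label{thm:A}
Let $R$ be a regular Jacobson ring. Suppose that one of the following holds:
\begin{enumerate}
\item $R$ has characteristic $p>0$ and $M$ is an $F_R$-finite $F_R$-module;
\item $R$ has enough derivations over a field $k$ of characteristic $0$ (Definition \ref{def:enough}; for example, $R$ is of finite type over $k$), and $M$ is a finitely generated module over the ring generated by $R$ and $\Der_k(R)$;
\item $R$ is an excellent $\QQ$-algebra and $M=\cT(R)$.
\end{enumerate}
Then
\[\injdim_R(M)=\dim\Supp_R(M).\]
\end{theorem}

The Jacobson hypothesis is necessary (Proposition \ref{prop:converse}). Thus \emph{an excellent regular ring containing a field satisfies $\injdim_R(\cT(R))=\dim\Supp_R(\cT(R))$ for all $\cT$ if and only if it is Jacobson}.

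\begin{theorem}[Theorem \ref{thm:Z}]\label{thm:B}
Let $R$ be a smooth $\ZZ$-algebra and $M=\cT(R)$. Write $M[p]=(0:_Mp)$. Then
\[\injdim_R(M)=\max_{p\ \mathrm{prime}}\big\{\dim\Supp_{R\otimes\QQ}(M\otimes\QQ),\ \dim\Supp_R(M[p]),\ 1+\dim\Supp_R(M/pM)\big\}.\]
For $M\neq0$ the difference $\injdim_R(M)-\dim\Supp_R(M)$ is $-1$, $0$ or $1$.
\end{theorem}

All three values occur (Remark \ref{rem:three}). If $R$ is only regular and of finite type over $\ZZ$, the difference can be arbitrarily large (Proposition \ref{prop:ramified}). For rings that need not be Jacobson we prove the following.

\begin{theorem}[Theorems \ref{thm:unramified} and \ref{thm:criterion}]\label{thm:C}\leavevmode
\begin{enumerate}
\item If $R$ is a locally unramified regular ring, of any characteristic, then
\[\injdim_R(\cT(R))\geq\dim\Supp_R(\cT(R))-1.\]
\item Let $R=k[[x_1,\dots,x_n]]$. Let $M\neq0$ be a finitely generated $D(R,k)$-module if $k$ has characteristic $0$, and an $F_R$-finite $F_R$-module otherwise. Write $\Supp_R(M)=V(I)$ and $s=\dim(R/I)$. Then $\injdim_R(M)=s$ if there is a nonzero $D(R,k)$-linear map $M\to\HH^{n-s}_I(R)$, and $\injdim_R(M)=s-1$ if there is none.
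\end{enumerate}
\end{theorem}

The proofs in \cite{Zha,SZ,Isl} examine the last term of a minimal injective resolution. We instead compute Bass numbers at a general point of an irreducible closed set. In finite Krull dimension, Theorem \ref{thm:A}(1) can also be deduced from \cite[Theorem 3.3]{Zha} and the arguments of \cite{SZ}, but Theorem \ref{thm:B} needs the finer Proposition \ref{prop:Ffinite}. The hardest case is Theorem \ref{thm:A}(3), where no derivations of $R$ are assumed to exist. There we use one resolution of singularities over $R$ to control the $D$-modules over many completions of $R$ at once.

\section{Preparatory results}

Rings, other than rings of operators, are commutative and noetherian. Their Krull dimension may be infinite. We write $\mu^i(\fq,M)=\dim_{\kappa(\fq)}\Ext^i_{R_\fq}(\kappa(\fq),M_\fq)$, so that $\injdim_R(M)$ is the supremum of the $i$ for which some $\mu^i(\fq,M)$ is nonzero. For $M=0$, both $\injdim_R(M)$ and $\dim\Supp_R(M)$ are $-\infty$.

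Let $\fp$ be a prime ideal. To \emph{shrink} $R$ is to replace it by $R_f$ with $f\notin\fp$. A statement holds for \emph{general} $\fq\in V(\fp)$ if it holds on $V(\fp)\setminus V(f)$ for some $f\notin\fp$. For a $\fp$-torsion module $X$ we will use the spectral sequence
\begin{equation}\label{eq:ss}
\Ext^a_R(X,\HH^b_\fp(M))\Longrightarrow\Ext^{a+b}_R(X,M).
\end{equation}

\subsection{$F_R$-modules}
Let $R$ be regular of characteristic $p>0$, and let $F=F_R$ be base change along the Frobenius map. This functor is exact. It commutes with localization, and with $\Ext^i_R(-,R)$ on finitely generated modules. An \emph{$F_R$-module} is a module $M$ with an isomorphism $M\cong F(M)$. It is \emph{$F_R$-finite} if it is the direct limit of the system $M_0\to F(M_0)\to F^2(M_0)\to\cdots$ generated by a map $\beta\colon M_0\to F(M_0)$ with $M_0$ finitely generated.

\begin{remark}\label{rem:F}
We need the following results of \cite{Lyu97}.
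\begin{enumerate}
\item Every $F_R$-module satisfies $\injdim_R(M)\le\dim\Supp_R(M)$ (Theorem 1.4).
\item For an $F_R$-finite module, $\beta$ can be chosen injective (Proposition 2.3).
\item The $F_R$-finite modules include $R$. They are stable under $F_R$-module subquotients, localization at an element, and Lyubeznik functors (2.8--2.10). A simple one has exactly one associated prime (Theorem 2.12).
\item Every $F_R$-module is functorially a module over the ring of differential operators of $R$, and on $R_h$ this is the usual structure (Section 5).
\item Suppose $R$ is of finite type, or a power series ring, over a perfect field $k$. Then $F_R$-finite modules have finite length (Theorem 3.2), and a simple one is a finite direct sum of simple $D(R,k)$-modules (Theorem 5.6).
\end{enumerate}
\end{remark}

\subsection{$D$-modules}
We write $D(R,V)$ for the ring of $V$-linear differential operators on a $V$-algebra $R$. Let $\cD$ be a subring of $D(R,V)$ containing $R$. Every multiplicative subset of $R$ is an Ore set in $\cD$. Hence localizations of $\cD$-modules are $\cD$-modules, and \v{C}ech complexes are $\cD$-linear.

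\begin{definition}\label{def:enough}
A regular algebra $R$ over a field $k$ of characteristic $0$ has \emph{enough derivations} if $\Der_k(R)$ is a finitely generated $R$-module and, for each prime $\fp$, of height $c$ say, there are $x_1,\dots,x_c\in\fp$ and $\delta_1,\dots,\delta_c\in\Der_k(R)$ with $\det(\delta_i(x_j))\notin\fp$. We write $\Delta(R,k)$ for the subring of $D(R,k)$ generated by $R$ and $\Der_k(R)$.
\end{definition}

The condition on primes is the weak Jacobian condition of \cite[\S30]{Mat}. Regular algebras of finite type over $k$ and the rings $k[[x_1,\dots,x_n]]$ have enough derivations, and for them $\Delta(R,k)=D(R,k)$.

The next lemma is the familiar computation behind Kashiwara's equivalence.

\begin{lemma}\label{lem:Kashiwara}
Let $t_1,\dots,t_c$ be commuting, locally nilpotent operators on a $\QQ$-vector space $L$, with common kernel $L_0$. Let $\delta_1,\dots,\delta_c$ be operators with $[\delta_i,t_i]=1$ and $[\delta_i,t_j]=0$ for $i\ne j$. Then each $t_i\delta_i$ is bijective, $L=\bigoplus_\alpha\delta_1^{\alpha_1}\cdots\delta_c^{\alpha_c}L_0$, and the Koszul cohomology $\HH^a(t_1,\dots,t_c;L)$ vanishes for $a>0$.
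\end{lemma}

\begin{proof}
Let $c=1$. For $u\in L_0$ we have $t\delta^{m+1}u=-(m+1)\delta^mu$, so $t^m\delta^mu=(-1)^mm!\,u$. If $t^{m+1}v=0$, then $t^m$ kills $v-\frac{(-1)^m}{m!}\delta^mt^mv$. By induction on $m$, the spaces $\delta^mL_0\cong L_0$ span $L$. On $\delta^mL_0$ the operator $t\delta$ is the scalar $-(m+1)$. So the sum is direct, $t\delta$ is bijective, and $t$ is surjective. The general case follows by induction on $c$, since the $t_i$ and $\delta_i$ with $i>1$ preserve $\ker(t_1)$.
\end{proof}

\subsection{Lyubeznik functors}
Let $Y\subseteq\Spec(R)$ be locally closed and let $Y'$ be closed in $Y$. There is a long exact sequence
\[\cdots\to\HH^i_{Y'}(-)\to\HH^i_Y(-)\to\HH^i_{Y\setminus Y'}(-)\to\cdots.\]
A \emph{Lyubeznik functor} is a finite composite of functors, each of which is a term of such a sequence or the kernel, image or cokernel of one of its arrows. If $R\to S$ is flat, then $S\otimes_R\cT(R)=\cT_S(S)$, where $\cT_S$ is defined by the inverse images of the supports \cite[Lemma 3.1]{Lyu93}. We say that $h_1,\dots,h_m\in R$ \emph{define} $\cT$ if the supports are built from closed sets each of which is cut out by some of the $h_i$.

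\begin{lemma}\label{lem:class}
Let $h_1,\dots,h_m$ define $\cT$, and let $R\subseteq\cD\subseteq D(R,V)$ be a subring. Let $\cA$ be a class of $\cD$-modules closed under finite direct sums and under kernels and cokernels of $\cD$-linear maps between its members. If $R_h\in\cA$ for every product $h$ of the $h_i$, including $h=1$, then $\cT(R)\in\cA$.
\end{lemma}

\begin{proof}
Let $\cA'\subseteq\cA$ consist of the $N$ with $N_h\in\cA$ for all such $h$. It contains $R$, has the same closure properties as $\cA$, and is stable under $N\mapsto N_h$. Let $Y=V(I)\setminus V(J)$, where the chosen generators of $J$ include those of $I$. Then $\HH^\bullet_Y(N)$ is computed by the kernel of the projection from the \v{C}ech complex of $N$ for $J$ onto the one for $I$. The terms of this kernel are finite sums of modules $N_h$. The long exact sequences above come from short exact sequences of such complexes, so their arrows are $\cD$-linear. Hence each factor of $\cT$ preserves $\cA'$.
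\end{proof}

\subsection{Bass numbers and Jacobson rings}

\begin{definition}
Let $R$ be regular, $\fp$ a prime ideal and $M$ an $R$-module. We call $M$ \emph{generically free along $\fp$} if, for general $\fq\in V(\fp)$, all the modules $\Ext^i_R(R/\fp,M)_\fq$ are free of finite rank over $(R/\fp)_\fq$. We call $M$ \emph{generically finite along $\fp$} if, after shrinking $R$, all the modules $\Ext^i_R(R/\fp,M)$ are finitely generated.
\end{definition}

After shrinking, $\fp$ is generated by a regular sequence, and only finitely many of these Ext modules are nonzero. Therefore generic finiteness implies generic freeness. Generic finiteness passes to direct summands and to extensions.

\begin{lemma}\label{lem:shift}
Let $M$ be generically free along $\fp$. Then for general $\fq\in V(\fp)$,
\[\mu^{i+\hgt(\fq/\fp)}(\fq,M)=\mu^i(\fp,M)\qquad\text{for all }i\in\ZZ.\]
In particular, if $\fp\in\Ass_R(M)$, then
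\begin{equation}\label{eq:star}
\mu^{\hgt(\fq/\fp)}(\fq,M)\neq0\quad\text{for general }\fq\in V(\fp).
\end{equation}
\end{lemma}

\begin{proof}
Shrink so that $\fp$ is generated by a regular sequence. Then $A=R/\fp$ is Gorenstein. Consider the spectral sequence
\[\Ext^a_{A_\fq}\big(\kappa(\fq),\Ext^b_R(A,M)_\fq\big)\Longrightarrow\Ext^{a+b}_{R_\fq}(\kappa(\fq),M_\fq).\]
For general $\fq$, the module $\Ext^b_R(A,M)_\fq$ is free over $A_\fq$, and localizing at $\fp$ shows that its rank is $\mu^b(\fp,M)$. So the left side vanishes unless $a=\dim(A_\fq)$, in which case it has dimension $\mu^b(\fp,M)$.
\end{proof}

A ring is \emph{Jacobson} if each prime ideal is an intersection of maximal ideals. Algebras of finite type over any field are Jacobson.

\begin{lemma}\label{lem:lower}
Suppose that \eqref{eq:star} holds for every minimal prime $\fp$ of $\Supp_R(M)$. Then $\injdim_R(M)\geq\dim\Supp_R(M)-1$. If $R$ is Jacobson, then $\injdim_R(M)\geq\dim\Supp_R(M)$.
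\end{lemma}

\begin{proof}
Let $A$ be a domain of dimension at least $s\geq1$, and let $0\ne f\in A$. We claim that some non-maximal prime of height at least $s-1$ does not contain $f$. For $s=1$ take the zero ideal. For $s\geq2$ take a chain $0\subsetneq\fp_1\subsetneq\dots\subsetneq\fp_s$. The prime $\fp_2$ contains infinitely many primes of height one, and only finitely many of them contain $f$. So we may assume $f\notin\fp_1$, and the claim follows by induction applied to $A/\fp_1$.

The lemma is clear if $\dim\Supp_R(M)\le0$. Otherwise let $s$ be an integer with $1\le s\leq\dim\Supp_R(M)$. Choose a minimal prime $\fp$ of the support with $\dim(R/\fp)\geq s$, and choose $f\notin\fp$ such that \eqref{eq:star} holds off $V(f)$. The claim gives a non-maximal $\fq\in V(\fp)\setminus V(f)$ with $\hgt(\fq/\fp)\geq s-1$, so $\injdim_R(M)\geq s-1$. If $R$ is Jacobson, some maximal ideal $\fm\supsetneq\fq$ avoids $f$. Then $\hgt(\fm/\fp)\geq s$, so $\injdim_R(M)\geq s$.
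\end{proof}

The following observation extends the examples in \cite[Remark 3.6]{Zha} and \cite{SZ}.

\begin{proposition}\label{prop:converse}
If a regular ring $R$ is not Jacobson, then some $\cT(R)$ is injective and has support of positive dimension.
\end{proposition}

\begin{proof}
There are a non-maximal prime $\fp$ and $f\notin\fp$ such that $(R/\fp)_f$ is a field \cite[Lemma 4.20]{Eis}. Put $Y=V(\fp)\setminus V(f)$ and $c=\hgt(\fp)$. Since $\fp R_f$ is maximal, $\HH^c_Y(R)=\HH^c_{\fp R_f}(R_f)\cong\EE(R/\fp)$. Its support is $V(\fp)$.
\end{proof}

\section{Injective dimension of $F_R$-finite $F_R$-modules}

In this section $R$ is any regular ring of characteristic $p>0$. For smooth varieties, generic structure results of the following kind are part of the theory of Emerton and Kisin \cite{EK}. The proof below does not need $R/\fp$ to be regular on any open set.

\begin{proposition}\label{prop:structure}
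Let $\fp$ be a prime of height $c$, and let $N$ be a $\fp$-torsion $F_R$-finite $F_R$-module. After shrinking $R$, there is an isomorphism of $R$-modules $N\cong\HH^c_\fp(R)^{r}$ for some integer $r\geq0$.
\end{proposition}

\begin{proof}
Shrink so that $\fp$ is generated by a regular sequence. Put $A=R/\fp$, $H=\HH^c_\fp(R)$ and $X^\vee=\Ext^c_R(X,R)$. For $\fp$-torsion modules $X$, \eqref{eq:ss} gives
\begin{equation}\label{eq:H}
\Ext^a_R(X,H)\cong\Ext^{a+c}_R(X,R).
\end{equation}

Let $\beta\colon N_0\to F(N_0)$ be an injective generating map with $N_0$ finitely generated. Both $N_0$ and $\coker(\beta)$ are killed by a power of $\fp$. After shrinking, they have finite filtrations with all factors isomorphic to $A$. Hence $\Ext^i_R(-,R)$ vanishes for $i\neq c$ on both of them, and therefore on every $F^e(N_0)$.

Put $L_e=F^e(N_0)^\vee=F^e(L_0)$. By the vanishing just noted, $L_e^\vee\cong F^e(N_0)$ naturally, and the maps $\gamma_e=F^e(\beta^\vee)\colon L_{e+1}\to L_e$ are surjective. By \eqref{eq:H},
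\[N\cong\varinjlim_e\Hom_R(L_e,H).\]

Shrink again so that $L_0/\fp L_0\cong A^r$. Then $L_e/\fp^{[p^e]}L_e=F^e(L_0/\fp L_0)$ is free of rank $r$ over $R/\fp^{[p^e]}$. In particular $\gamma_e$ reduces modulo $\fp$ to a surjection $A^r\to A^r$, which must be bijective. Choose $\varphi_0\colon R^r\to L_0$ bijective modulo $\fp$, and lift it successively to maps $\varphi_e\colon R^r\to L_e$ with $\gamma_e\varphi_{e+1}=\varphi_e$.

Each $\varphi_e$ is bijective modulo $\fp$. It is therefore surjective, because a power of $\fp$ kills $L_e$. Modulo $\fp^{[p^e]}$ it is a surjection between free modules of rank $r$, hence bijective. So $\ker(\varphi_e)$ lies in $\fp^{[p^e]}R^r$ and contains $\fp^mR^r$ for some $m$. The descending chain of these kernels is thus cofinal with the $\fp$-adic filtration, and
\[N\cong\varinjlim_m\Hom_R(R^r/\fp^mR^r,H)=H^r.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:Ffinite}
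An $F_R$-finite $F_R$-module $M$ is generically finite along every prime $\fp$.
\end{proposition}

\begin{proof}
The modules $\HH^b_\fp(M)$ are $F_R$-finite, and only finitely many are nonzero. After shrinking, Proposition \ref{prop:structure} and \eqref{eq:H} show that every $\Ext^a_R(R/\fp,\HH^b_\fp(M))$ is finitely generated. Now apply \eqref{eq:ss}.
\end{proof}

\begin{theorem}\label{thm:F}
If $R$ is Jacobson, then $\injdim_R(M)=\dim\Supp_R(M)$ for every $F_R$-finite $F_R$-module $M$.
\end{theorem}

\begin{proof}
Minimal primes of the support are associated primes. So Proposition \ref{prop:Ffinite} and Lemmas \ref{lem:shift} and \ref{lem:lower} give the inequality $\geq$. The other inequality is Remark \ref{rem:F}(1).
\end{proof}

\section{Injective dimension of finitely generated $D$-modules}

In the next three statements, $R$ has enough derivations over a field $k$ of characteristic $0$, and $\Delta=\Delta(R,k)$. We first check that Lyubeznik's proof of the upper bound \cite{Lyu93} applies.

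\begin{proposition}\label{prop:upper}
If $M$ is a $\Delta$-module, then $\mu^i(\fq,M)=0$ for $i>\dim\Supp_{R_\fq}(M_\fq)$.
\end{proposition}

\begin{proof}
Take $x_j$ and $\delta_i$ for $\fq$ as in Definition \ref{def:enough}. Replacing the $\delta_i$ by $R_\fq$-linear combinations, we may assume that $(\delta_i(x_j))$ is the identity matrix. The $x_j$ are then a regular system of parameters of $R_\fq$. The $\delta_i$ act on $\HH^b_\fq(M)_\fq$, so Lemma \ref{lem:Kashiwara} gives $\Ext^a_{R_\fq}(\kappa(\fq),\HH^b_\fq(M)_\fq)=0$ for $a>0$. By \eqref{eq:ss}, $\Ext^i_{R_\fq}(\kappa(\fq),M_\fq)$ embeds in $\HH^i_\fq(M)_\fq$. Grothendieck's vanishing theorem finishes the proof.
\end{proof}

\begin{proposition}\label{prop:coherent}
If $M$ is a finitely generated $\Delta$-module, then \eqref{eq:star} holds for every minimal prime $\fp$ of $\Supp_R(M)$.
\end{proposition}

\begin{proof}
Let $\Delta_j$ be the $R$-span of the products of at most $j$ derivations. Then $\gr(\Delta)$ is a quotient of the symmetric algebra of $\Der_k(R)$, so it is a finitely generated commutative $R$-algebra. Let $M_0$ be a finitely generated $R$-submodule generating $M$, and put $M_j=\Delta_jM_0$. Then $G=\bigoplus_jM_j/M_{j-1}$ is a finitely generated $\gr(\Delta)$-module with $\Supp_R(G)=\Supp_R(M)$.

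Since $\fp$ is minimal, $G_\fp$ is $\fp$-torsion. Looking at finitely many generators, we find $f\notin\fp$ and $m$ with $\fp^mG_f=0$. Put $A=R/\fp$. Each $\fp^aG/\fp^{a+1}G$ is a finitely generated module over a finitely generated $A$-algebra. By generic freeness \cite[Theorem 14.4]{Eis}, we can choose $f$ so that these modules become free over $A_f$ for all $a<m$. We can also arrange that $\fp R_f$ is generated by a regular sequence.

Let $\fq\in V(\fp)\setminus V(f)$ and $h=\hgt(\fq/\fp)$. The graded pieces of $(\fp^aG/\fp^{a+1}G)_\fq$ are finitely generated and projective over $A_\fq$, hence free. Therefore the nonzero module $M_\fq$ is the union of a finite or infinite chain $0=N_0\subset N_1\subset\cdots$ with $N_{j+1}/N_j\cong A_\fq$.

As $A_\fq$ is Cohen--Macaulay, $\Ext^i_{R_\fq}(\kappa(\fq),A_\fq)$ is zero for $i<h$ and nonzero for $i=h$. So the maps $\Ext^h_{R_\fq}(\kappa(\fq),N_j)\to\Ext^h_{R_\fq}(\kappa(\fq),N_{j+1})$ are injective, and their direct limit $\Ext^h_{R_\fq}(\kappa(\fq),M_\fq)$ is nonzero.
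\end{proof}

\begin{theorem}\label{thm:D}
Every finitely generated $\Delta$-module $M$ satisfies
\[\dim\Supp_R(M)-1\leq\injdim_R(M)\leq\dim\Supp_R(M).\]
If $R$ is Jacobson, the second inequality is an equality.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:upper} and \ref{prop:coherent} with Lemma \ref{lem:lower}.
\end{proof}

Over a power series ring we can tell the two values apart. For holonomic and $F$-finite modules this decides the dichotomy of \cite{SZ} over such rings. The proof starts from the classical duality between the fiber of a $D$-module and its formal solutions. See \cite{HP} for a related description of the maps to $\EE(k)$.

\begin{theorem}\label{thm:criterion}
Let $R=k[[x_1,\dots,x_n]]$ and $D=D(R,k)$. Let $M\neq0$ be a finitely generated $D$-module if $k$ has characteristic $0$, and an $F_R$-finite $F_R$-module otherwise. Write $\Supp_R(M)=V(I)$ and $s=\dim(R/I)$. Then
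\[\Hom_D(M,\HH^{n-s}_I(R))\cong\Hom_k(\Ext^s_R(k,M),k).\]
The injective dimension of $M$ is $s$ if this space is nonzero, and $s-1$ otherwise.
\end{theorem}

\begin{proof}
The support is closed, since it equals that of a finitely generated $R$-submodule generating $M$. Let $\fm=(x_1,\dots,x_n)$ and $c=n-s$.

The ring $D$ is a free left $R$-module on the divided power operators $\partial^{[\alpha]}$. Hence $r\mapsto(\delta\mapsto\delta(r)(0))$ is an isomorphism of left $D$-modules $R\to\Hom_k(D/\fm D,k)$. By adjunction, $\Hom_D(N,R)=\Hom_k(N/\fm N,k)$ for every $D$-module $N$. A free resolution over $D$ is also one over $R$, so
\[\Ext^c_D(M,R)\cong\Hom_k(\Tor^R_c(k,M),k)\cong\Hom_k(\Ext^s_R(k,M),k).\]
The last step is the self-duality of the Koszul complex.

For $h\in I$ we have $\Ext^i_D(M,R_h)=\Ext^i_{D_h}(M_h,R_h)=0$ for all $i$. So $\Ext^\bullet_D(M,R)$ does not change when $R$ is replaced by its \v{C}ech complex on generators of $I$. That complex has no cohomology in degrees below $c$. Thus $\Ext^c_D(M,R)\cong\Hom_D(M,\HH^c_I(R))$, which proves the isomorphism.

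By Theorem \ref{thm:D}, or by \cite[Main Theorem]{SZ} and Remark \ref{rem:F}(1), the injective dimension is $s-1$ or $s$. For $\fq\neq\fm$ we have $\mu^s(\fq,M)=0$, by Proposition \ref{prop:upper} or by Remark \ref{rem:F}(1) applied to $R_\fq$. So the value is $s$ exactly when $\Ext^s_R(k,M)\neq0$.
\end{proof}

\begin{corollary}
Let $R=k[[x_1,\dots,x_n]]$ with $k$ of characteristic $0$, and let $\fp$ be a prime of height $c$. Up to isomorphism, exactly one simple $D(R,k)$-module with support $V(\fp)$ has injective dimension $n-c$, namely the simple submodule of $\HH^c_\fp(R)$. All others have injective dimension $n-c-1$.
\end{corollary}

\begin{proof}
The module $\HH^c_\fp(R)$ is nonzero and holonomic \cite[2.2]{Lyu93}, so it has a simple $D(R,k)$-submodule. It also embeds in $\EE(R/\fp)$, in which any two nonzero $R$-submodules meet. Hence the simple submodule is unique and has support $V(\fp)$. Now apply Theorem \ref{thm:criterion}.
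\end{proof}

\section{Injective dimension of local cohomology of excellent $\QQ$-algebras}

We use Temkin's resolution theorem \cite[Theorem 1.1]{Tem08} (see also \cite{Tem18}) in the following form. \emph{Let $X$ be an integral, regular, excellent noetherian $\QQ$-scheme and $X_0\subsetneq X$ a closed subset. There is a projective birational morphism $Y\to X$, an isomorphism outside $X_0$, such that $Y$ is regular and the preimage of $X_0$ is the support of a simple normal crossing divisor.}

The next proposition says that, at a general point of $V(\fp)$, the derivations transverse to $V(\fp)$ are enough for finite generation. The idea of taking a direct image from a resolution goes back to Kashiwara \cite{Kas}. The logarithmic complex in Step 4 is a relative form of the one used by Musta\c{t}\u{a} and Popa \cite{MP}.

\begin{proposition}\label{prop:relative}
Let $R$ be an excellent regular domain containing $\QQ$. Let $\fp=(x_1,\dots,x_c)$ be a prime of height $c$ with $A=R/\fp$ regular, and let $g\neq0$ be a multiple of $x_1\cdots x_c$. For $\fq\in V(\fp)$ write
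\[S=\widehat{R_\fq}=k[[x_1,\dots,x_c,y_1,\dots,y_h]],\qquad\cD=S\langle\partial_1,\dots,\partial_c\rangle,\]
where $k$ is a coefficient field, the $y_j\in\fq$ lift a regular system of parameters of $A_\fq$, and $\partial_l=\partial/\partial x_l$. Then for general $\fq\in V(\fp)$, the left $\cD$-module $S_g$ is finitely generated.
\end{proposition}

\begin{proof}
If $c=0$, it suffices that $g\notin\fq$. Assume $c\geq1$, so that $g\in\fp$. The ring $\cD$ is free as a left $S$-module. It is left and right noetherian, since its associated graded ring is a polynomial ring over $S$.

\emph{Step 1: the choice of $\fq$.} The blow-up of $\Spec(R)$ along $\fp$ is regular. Apply Temkin's theorem to it and to the preimage of $V(g)$. We obtain a projective birational map $\pi\colon Y\to\Spec(R)$, an isomorphism over $\Spec(R_g)$, such that $Y$ is regular and $\pi^{-1}(V(g))=\bigcup_iE_i$ has simple normal crossings. The ideal $\fp\cO_Y$ is invertible, so $\pi^{-1}(V(\fp))$ is a union of some of the prime divisors $E_i$. Call their indices \emph{special}.

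Let $J$ be a set of indices containing a special one. Then $E_J=\bigcap_{i\in J}E_i$ is a regular scheme, proper over $A$. Its fiber over the generic point of $\Spec(A)$ is regular (possibly empty), hence smooth because the characteristic is $0$. So there is $f\notin\fp$ such that all these $E_J$ are smooth over $A_f$. We prove the assertion for every $\fq\in V(\fp)\setminus V(f)$.

\emph{Step 2: coordinates.} Put $Z=Y\times_R\Spec(S)$. Let $j\colon U=\Spec(S_g)\to Z$ be the inclusion of the locus $g\neq0$. By flatness $g$ is a nonzerodivisor on $\cO_Z$, so $Z$ is integral.

Let $z$ be a closed point of $Z$. By properness it is a closed point of the closed fiber, which is also the fiber of $Y$ over $\fq$. The rings $\cO_{Y,z}$ and $\cO_{Z,z}$ have the same completion. They are regular, of dimension $c+h$ by the dimension formula \cite[Theorem 15.6]{Mat}. Let $J$ index the $E_i$ through $z$, and let $t_1,\dots,t_r$ be their local equations. Since $z$ lies over $V(\fp)$, the set $J$ contains a special index. By Step 1, the ring $\cO_{Y,z}/(t_1,\dots,t_r,y_1,\dots,y_h)$ is regular of dimension $c-r$. We can therefore complete these elements to a regular system of parameters $t_1,\dots,t_c,y_1,\dots,y_h$ of $\cO_{Z,z}$.

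\emph{Step 3: differentials.} Let $\Omega$ be the quotient of $\Omega_{Z/k}$ by the submodule generated by the sections $ds-\sum_l\partial_l(s)\,dx_l$ with $s\in S$. It is coherent, because $Z$ is of finite type over $S$. On $U$ it is free with basis $dx_1,\dots,dx_c$. Also $dy_1=\dots=dy_h=0$ in $\Omega$.

The field $\kappa(z)$ is finite and separable over $k$, so $\Omega\otimes\kappa(z)$ is spanned by the differentials of the parameters at $z$. Hence $dt_1,\dots,dt_c$ generate $\Omega$ near $z$. They form a basis there, since $Z$ is integral and $\Omega$ has rank $c$.

Neighborhoods of the closed points cover $Z$. So $Z$ has a finite cover by affine opens $W$, each with functions $t_1,\dots,t_c$ such that the $dt_i$ are a basis of $\Omega|_W$ and $t_1,\dots,t_r$ are equations for the pullbacks of the $E_i$ that meet $W$. Let $\delta_1,\dots,\delta_c$ be the dual derivations of $\cO_W$. On $W\cap U$ we have $\delta_i=\sum_l\delta_i(x_l)\partial_l$. The $\delta_i$ commute, since their commutators are combinations of the $\partial_l$ that kill $t_1,\dots,t_c$. Put
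\[(\eta_i,\varepsilon_i)=(dt_i/t_i,\ t_i\delta_i)\ \text{ for }i\leq r,\qquad(\eta_i,\varepsilon_i)=(dt_i,\ \delta_i)\ \text{ for }i>r.\]
The $\varepsilon_i$ commute as well. The $\eta_i$ are a basis on $W$ of a locally free sheaf $\Omega^1_{\log}\subseteq j_*(\Omega|_U)$, namely the sheaf generated by $\Omega$ and the logarithmic differentials of local equations of the $E_i$. Let $\Omega^a_{\log}$ denote its $a$-th exterior power.

\emph{Step 4: two de Rham complexes.} Let $\cN=\cO_Z\otimes_S\cD=\bigoplus_\alpha\cO_Z\partial^\alpha$, a sheaf of right $\cD$-modules. On $U$ it is the sheaf of rings $\cO_U\langle\partial_1,\dots,\partial_c\rangle$. Let $K^\bullet=\bigwedge^\bullet\Omega|_U\otimes\cN|_U$ be its de Rham complex, with differential
\[\omega\otimes\theta\longmapsto d\omega\otimes\theta+\sum_l(dx_l\wedge\omega)\otimes\partial_l\theta.\]
This differential is right $\cD$-linear.

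Let $W'$ be an affine open subset of one of the $W$, and put $N=\cN(W')$. The forms $\eta_i$ are closed, and $\sum_ldx_l\otimes\partial_l=\sum_i\eta_i\otimes\varepsilon_i$. So, in the basis given by the $\eta_i$, the complex $(j_*K^\bullet)(W')$ is the Koszul complex of left multiplication by $\varepsilon_1,\dots,\varepsilon_c$ on $N[1/(t_1\cdots t_r)]$. The formula
\[\delta_i\cdot a\partial^\alpha=\delta_i(a)\partial^\alpha+\sum_la\,\delta_i(x_l)\,\partial_l\partial^\alpha\]
shows that each $\delta_i$ preserves $N$. Hence $C^\bullet=\Omega^\bullet_{\log}\otimes\cN$ is a subcomplex of $j_*K^\bullet$, and $C^\bullet(W')$ is the Koszul complex of the $\varepsilon_i$ on $N$.

The modules $N_i=N[1/(t_1\cdots t_i)]$, for $0\le i\le r$, form an increasing chain, and they are stable under all the $t_l$ and $\delta_l$. On $N_i/N_{i-1}$ the operator $t_i$ is locally nilpotent. By Lemma \ref{lem:Kashiwara}, applied to the single pair $t_i,\delta_i$, the operator $\varepsilon_i$ is bijective there. So the Koszul complex of $N_i/N_{i-1}$ is exact. It follows that $C^\bullet(W')\to(j_*K^\bullet)(W')$ is a quasi-isomorphism.

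\emph{Step 5: conclusion.} Form the \v{C}ech double complexes of $C^\bullet$ and $j_*K^\bullet$ for our cover. Since $Z$ is separated, Step 4 applies to all intersections. So the two total complexes have isomorphic cohomology as right $\cD$-modules.

For $C^\bullet$, taking \v{C}ech cohomology first gives the modules $\HH^b(Z,\Omega^a_{\log})\otimes_S\cD$. These are finitely generated right $\cD$-modules, because $Z$ is proper over $S$. As $\cD$ is noetherian, the total cohomology is finitely generated.

For $j_*K^\bullet$, the total cohomology is that of $K^\bullet(U)$, because $U$ is affine. In degree $c$ it is $\cD_g/\sum_l\partial_l\cD_g$, where $\cD_g=S_g\langle\partial_1,\dots,\partial_c\rangle$. This right $\cD$-module is therefore finitely generated. Finally, consider the anti-automorphism of $\cD_g$ that fixes $S_g$ and sends $\partial_l$ to $-\partial_l$. It preserves $\cD$ and turns this module into the left $\cD$-module $\cD_g/\sum_l\cD_g\partial_l=S_g$.
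\end{proof}

\begin{proposition}\label{prop:excellent}
If $R$ is an excellent regular $\QQ$-algebra, then $M=\cT(R)$ is generically free along every prime $\fp$.
\end{proposition}

\begin{proof}
Shrink so that $R$ is a domain, $A=R/\fp$ is regular, and $\fp=(x_1,\dots,x_c)$ with $c=\hgt(\fp)$. Let $g$ be the product of the $x_l$ and of nonzero elements defining $\cT$. Take $\fq$ general, with $S$ and $\cD$ as in Proposition \ref{prop:relative}, and put $B=S/\fp S=k[[y_1,\dots,y_h]]$.

Apply Lemma \ref{lem:class} over $S$ to the class of $D(S,k)$-modules that are finitely generated over the noetherian ring $\cD$. The required localizations of $S$ belong to this class, being submodules of $S_g$. Hence, for each $b$, the module $L=\HH^b_{\fp S}(S\otimes_RM)$ is a $D(S,k)$-module that is finitely generated over $\cD$.

Let $L_0=\Hom_S(B,L)$. By Lemma \ref{lem:Kashiwara}, $L=\bigoplus_\alpha\partial^\alpha L_0$ and $\Ext^a_S(B,L)=0$ for $a>0$. So \eqref{eq:ss} and flat base change give
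\[B\otimes_{A}\Ext^b_R(A,M)\cong\Ext^b_S(B,S\otimes_RM)\cong L_0.\]
Finitely many elements of $L_0$ generate $L$ over $\cD$. Let $L_1$ be their $S$-span. Since $\cD=\sum_\alpha\partial^\alpha S$, we have $L=\sum_\alpha\partial^\alpha L_1$. The directness of the sum above forces $L_1=L_0$. Thus $L_0$ is finitely generated over $B$.

The operators $\partial/\partial y_j$ commute with the $x_l$, so they act on $L_0$. This implies that $L_0$ is free, by the following standard argument. If a minimal generating set had a nontrivial relation, choose one for which the least order $\nu$ of a coefficient is as small as possible. Then $\nu\geq1$, and applying a suitable $\partial/\partial y_j$ gives a relation with a coefficient of order $\nu-1$. This is a contradiction.

Since $A_\fq\to B$ is faithfully flat, $\Ext^b_R(A,M)_\fq$ is free of finite rank over $A_\fq$.
\end{proof}

\begin{theorem}\label{thm:excellent}
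If $R$ is an excellent regular Jacobson $\QQ$-algebra, then
\[\injdim_R(\cT(R))=\dim\Supp_R(\cT(R))\]
for every Lyubeznik functor $\cT$.
\end{theorem}

\begin{proof}
The inequality $\leq$ is \cite[Theorem 3.4(b)]{Lyu93}. The inequality $\geq$ follows from Proposition \ref{prop:excellent} and Lemmas \ref{lem:shift} and \ref{lem:lower}.
\end{proof}

\begin{remark}
Let $R$ be any excellent regular $\QQ$-algebra. By Proposition \ref{prop:excellent} and noetherian induction, $\Spec(R)$ is a finite union of sets $V(\fp)\setminus V(f)$ on which the formula of Lemma \ref{lem:shift} holds for $\cT(R)$. So the Bass numbers of $\cT(R)$ are uniformly bounded; compare \cite[Theorem 3.3]{BNY} in characteristic $p$. Moreover, each associated prime of $\cT(R)$ is one of these finitely many $\fp$. In finite Krull dimension, the finiteness of $\Ass_R\HH^i_I(R)$ is due to Murayama \cite{Mur}, whose proof uses perverse sheaves and the Riemann--Hilbert correspondence. We do not know whether excellence can be dropped from Theorem \ref{thm:excellent}.
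\end{remark}

\section{Injective dimension of local cohomology in mixed characteristic}

Let $p$ be a prime number that is a nonzerodivisor in $R$, and put $\bar R=R/pR$. For an $\bar R$-module $X$ and an $R$-module $M$, the change of rings spectral sequence has two rows. It gives exact sequences
\begin{equation}\label{eq:les}
\Ext^i_{\bar R}(X,M[p])\to\Ext^i_R(X,M)\to\Ext^{i-1}_{\bar R}(X,M/pM)\to\Ext^{i+1}_{\bar R}(X,M[p]).
\end{equation}
Following \cite{Lyu00,NB,BBLSZ}, we study $M[p]$ and $M/pM$ as $D$-modules of finite length.

\begin{proposition}\label{prop:modp}
Let $(V,pV,k)$ be a discrete valuation ring of characteristic $0$ with $k$ perfect. Let $R$ be a smooth $V$-algebra or $V[[x_1,\dots,x_n]]$, and let $M=\cT(R)$.
\begin{enumerate}
\item The $\bar R$-modules $N=M[p]$ and $N=M/pM$ are generically finite along every prime of $\bar R$, and they satisfy $\injdim_{\bar R}(N)\leq\dim\Supp_{\bar R}(N)$.
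\item $M$ is generically finite along every prime of $R$ that contains $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $D(R,V)/pD(R,V)=D(\bar R,k)$. For smooth algebras this is \cite[Lemma 2.1]{BBLSZ}, and for power series rings both sides are free on the $\partial^{[\alpha]}$.

Let $\cC$ be the class of $D(\bar R,k)$-modules of finite length whose composition factors are direct summands of simple $F_{\bar R}$-finite $F_{\bar R}$-modules. It is closed under submodules, quotients and extensions. It contains every $\bar R_h$, by Remark \ref{rem:F}(4) and (5).

A nonzero summand of a simple $F_{\bar R}$-finite module has the same support as that module, since there is only one associated prime. Such a summand therefore has both properties in (1), by Proposition \ref{prop:Ffinite} and Remark \ref{rem:F}(1). Both properties pass to extensions, so they hold throughout $\cC$.

Let $\cA$ be the class of $D(R,V)$-modules $N$ such that $N[p]$ and $N/pN$ lie in $\cC$. It contains every $R_h$ and is closed under finite direct sums. Let $N\to N'$ be a map between members of $\cA$, with kernel $K$, image $L$ and cokernel $Q$. The modules $K[p]$ and $L[p]$ are submodules of members of $\cC$, and $L/pL$ and $Q/pQ$ are quotients of members of $\cC$. The snake lemma gives exact sequences
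\[L[p]\to K/pK\to N/pN\qquad\text{and}\qquad N'[p]\to Q[p]\to L/pL.\]
Hence $K,Q\in\cA$. Lemma \ref{lem:class} now gives $M\in\cA$, which proves (1). Part (2) follows from (1) and \eqref{eq:les} with $X=R/\fp$.
\end{proof}

\begin{theorem}\label{thm:Z}
Let $R$ be a smooth $\ZZ$-algebra and $M=\cT(R)$. Put
\[d_0=\dim\Supp_{R\otimes\QQ}(M\otimes\QQ),\quad a_p=\dim\Supp_R(M[p]),\quad b_p=\dim\Supp_R(M/pM).\]
Then
\[\injdim_R(M)=\max_{p\ \mathrm{prime}}\{d_0,\ a_p,\ b_p+1\}.\]
In particular, if $M\neq0$ and $s=\dim\Supp_R(M)$, then $s-1\leq\injdim_R(M)\leq s+1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:excellent} to $R\otimes\QQ$. It shows that $d_0$ is the supremum of the $i$ with $\mu^i(\fq,M)\neq0$ for some prime $\fq$ of residue characteristic $0$. Fix $p$, and let $t$ be the same supremum over the primes $\fq$ containing $p$. We must show that $t=\max\{a_p,b_p+1\}$. Proposition \ref{prop:modp} applies to $R\otimes\ZZ_{(p)}$. Its first part, together with \eqref{eq:les} for $X=R/\fq$, gives $t\leq\max\{a_p,b_p+1\}$.

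Suppose $M[p]\neq0$. Choose a minimal prime $\fp$ of its support with $\dim(R/\fp)=a_p$. Then $\fp\in\Ass_R(M)$, so \eqref{eq:star} holds by Proposition \ref{prop:modp}(2) and Lemma \ref{lem:shift}. The ring $R/\fp$ is an affine domain over $\FF_p$, so every nonempty open subset of its spectrum contains a prime of height $a_p$. Hence $t\geq a_p$.

It remains to treat the case $b_p+1>a_p$. Since $\bar R$ is Jacobson, Proposition \ref{prop:modp}(1) and Lemmas \ref{lem:shift} and \ref{lem:lower} give $\injdim_{\bar R}(M/pM)=b_p$. Choose $\fq$ with $\Ext^{b_p}_{\bar R}(R/\fq,M/pM)_\fq\neq0$. We have $\Ext^{b_p+2}_{\bar R}(R/\fq,M[p])=0$, because $b_p+2>a_p$. So \eqref{eq:les} gives $\mu^{b_p+1}(\fq,M)\neq0$. This proves the formula.

Now let $\fp$ be a minimal prime of $\Supp_R(M)$. If $\fp\cap\ZZ=0$, then $\dim(R/\fp)=\dim((R/\fp)\otimes\QQ)+1$. If $p\in\fp$, then $\fp\in\Supp_R(M[p])$. Therefore $s=\max_p\{d_0+1,a_p\}$. As $b_p\leq s$, the last assertion follows.
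\end{proof}

\begin{remark}\label{rem:three}
Known computations show that all three values occur. The module $M=R$ gives $s$.

Let $I$ be the ideal of $2\times2$ minors of a generic $2\times3$ matrix $X$. Then $\HH^3_I(\ZZ[X])\cong\HH^6_{(X)}(\QQ[X])$ by \cite[Theorem 1.2]{LSW}. This module is injective and has $s=1$, so it gives $s-1$.

Let $J\subset\ZZ[z]=\ZZ[z_1,\dots,z_6]$ be the Stanley--Reisner ideal of the six-vertex triangulation of the real projective plane. Then
\begin{equation}\label{eq:RP2}
\HH^4_J(\ZZ[z])\cong\HH^6_{(z)}(\FF_2[z])\qquad\text{and}\qquad\HH^i_J(\ZZ[z])=0\ \text{ for }i>4;
\end{equation}
compare \cite[Proposition 4.5]{DSZ}. Indeed, the graded \v{C}ech computation of \cite{Mus} works over $\ZZ$. For $i\geq4$ it identifies the piece of $\HH^i_J(\ZZ[z])$ in degree $\alpha\in\ZZ^6$ with $\widetilde{\HH}^{i-2}(-;\ZZ)$ of the subcomplex induced on $\{l:\alpha_l<0\}$. This group is $\ZZ/2$ if $i=4$ and all $\alpha_l<0$, and it is zero otherwise. The module $\HH^4_J(\ZZ[z])$ has $s=0$ and injective dimension $1$, so it gives $s+1$; see \cite{HNPW}.
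\end{remark}

Call a regular ring $R$ \emph{locally unramified} if, for each maximal ideal $\fm$, either $R_\fm$ contains a field or the residue characteristic $p$ does not lie in $\fm^2R_\fm$. The next theorem does not assume excellence. It is due to \cite{Dor,SZ} in characteristic $p$. In equal characteristic $0$ it is due to \cite{Dor} for the modules $\HH^i_I(R)_g$, and to \cite{Isl} for differentiably admissible algebras.

\begin{theorem}\label{thm:unramified}
If $R$ is a locally unramified regular ring and $M=\cT(R)$, then
\[\injdim_R(M)\geq\dim\Supp_R(M)-1.\]
\end{theorem}

\begin{proof}
We may assume that $(R,\fm)$ is local of dimension $d$ and that $s=\dim\Supp_R(M)\geq1$. Choose a flat local map $R\to S$ such that $S$ is complete, has maximal ideal $\fm S$, and has algebraically closed residue field $k$. By Cohen's theorem, $S$ is a power series ring over $k$ or over the Witt ring $W(k)$. The module $M_S=S\otimes_RM$ is generically free along every prime of $S$. In equal characteristic this is Proposition \ref{prop:Ffinite} or \ref{prop:excellent}. In mixed characteristic it follows from Proposition \ref{prop:modp}(2), together with Proposition \ref{prop:excellent} for $S[1/p]$.

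Choose a minimal prime $\fp$ of $\Supp_R(M)$ with $\dim(R/\fp)=s$, and a minimal prime $P$ of $\fp S$ with $\dim(S/P)=s$. Since $S/\fp S$ embeds in $M_S$, we have $P\in\Ass_S(M_S)$. By Lemma \ref{lem:shift} there is $f\in\fm S\setminus P$ such that $\mu^{\hgt(Q/P)}(Q,M_S)\neq0$ for all $Q\in V(P)\setminus V(f)$.

Non-maximal primes of $S$ contract to non-maximal primes of $R$. By prime avoidance, we can therefore choose $z_1,\dots,z_{s-1}\in\fm$ one at a time so that
\[\dim R/(\fp,z_1,\dots,z_{s-1})=1\qquad\text{and}\qquad\dim S/(P,f,z_1,\dots,z_{s-1})=0.\]
Let $Q\supseteq(P,z_1,\dots,z_{s-1})$ be a prime with $\dim(S/Q)=1$. Then $f\notin Q$ and $\hgt(Q/P)=s-1$, so $\mu^{s-1}(Q,M_S)\neq0$.

The prime $\fq=Q\cap R$ is not maximal and contains $(\fp,z_1,\dots,z_{s-1})$, so $\dim(R/\fq)=1$. Thus $R_\fq$ and $S_Q$ are both regular of dimension $d-1$. By flatness,
\[\Tor^{S_Q}_{d-s}(\kappa(Q),(M_S)_Q)\cong\kappa(Q)\otimes_{\kappa(\fq)}\Tor^{R_\fq}_{d-s}(\kappa(\fq),M_\fq).\]
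The self-duality of the Koszul complex now gives $\mu^{s-1}(\fq,M)=\mu^{s-1}(Q,M_S)\neq0$.
\end{proof}

We do not know whether Theorem \ref{thm:unramified} holds for ramified regular rings. The upper bound, however, fails for them by an arbitrary amount. To show this we use Ma's construction \cite{Ma}. The case $n=2$ below is essentially his example of an infinite dimensional socle, which he reports was found independently by Zhang.

\begin{proposition}\label{prop:ramified}
Let $n\geq1$, let $w=u_1x_1+\dots+u_nx_n$, and put
\[R=\ZZ[z_1,\dots,z_6,u_1,\dots,u_n,x_1,\dots,x_n]/(2-w).\]
Let $I=JR+(x_1,\dots,x_n)$, with $J$ as in \eqref{eq:RP2}, and let $M=\HH^{n+4}_I(R)$. Then $R$ is regular, $\dim\Supp_R(M)=0$, and $\injdim_R(M)\geq n$.
\end{proposition}

\begin{proof}
Off $V(u,x)$ the ring $R$ is smooth over $\ZZ$. In the local ring of $\ZZ[z,u,x]$ at a prime containing $(2,u,x)$, the element $w$ lies in the square of the maximal ideal and $2$ does not. So $R$ is regular.

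Put $E_z=\HH^6_{(z)}(\FF_2[z])$ and $E_x=\HH^n_{(x)}(\FF_2[x])$. By \eqref{eq:RP2} and the K\"unneth formula, $\HH^i_{J+(x)}(\ZZ[z,u,x])$ is $E_z\otimes_{\FF_2}\FF_2[u]\otimes_{\FF_2}E_x$ for $i=n+4$, and it vanishes for larger $i$. Taking the cokernel of $2-w$ gives $M=E_z\otimes_{\FF_2}M'$, where
\[M'=(\FF_2[u]\otimes E_x)/w(\FF_2[u]\otimes E_x)=\HH^n_{(x)}(\FF_2[u,x]/(w)).\]
After any $u_i$ is inverted, the ideal $(x)$ of $\FF_2[u,x]/(w)$ is generated by $n-1$ elements, so $M'_{u_i}=0$. Hence $M$ is supported only at the maximal ideal $\fm=(z,u,x)$ of $R$.

The elements $z,u,x$ are a regular system of parameters of $R_\fm$, and the Koszul cohomology $\HH^\bullet(z;E_z)$ is $\FF_2$ in degree $0$. Therefore
\[\Ext^n_R(R/\fm,M)\cong\HH^n(u,x;M')\cong\HH_n(u,x;M').\]
Grade by total degree in the $u_i$. Then $M'$ vanishes in negative degrees and equals $E_x$ in degree $0$. So the degree $0$ part of the homological Koszul complex of $u,x$ on $M'$ is the Koszul complex of $x$ on $E_x$. Its $n$-th homology is the socle of $E_x$, which is nonzero. Thus $\mu^n(\fm,M)\neq0$.
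\end{proof}

\begin{thebibliography}{BBLSZ14}

\bibitem[BNY14]{BNY} A.~Banerjee, L.~N\'u\~nez-Betancourt and K.~Yanagawa, \emph{Properties of Lyubeznik numbers under localization and polarization}, arXiv:1409.7144.

\bibitem[BBLSZ14]{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh and W.~Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math. \textbf{197} (2014), 509--519.

\bibitem[DSZ23]{DSZ} R.~Datta, N.~Switala and W.~Zhang, \emph{Annihilators of $\cD$-modules in mixed characteristic}, Math. Res. Lett. \textbf{30} (2023), 721--732.

\bibitem[Dor16]{Dor} M.~Dorreh, \emph{On the injective dimension of $F$-finite modules and holonomic $D$-modules}, arXiv:1603.06639.

\bibitem[Eis95]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[EK04]{EK} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque \textbf{293} (2004).

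\bibitem[HP16]{HP} R.~Hartshorne and C.~Polini, \emph{Simple $D$-module components of local cohomology modules}, arXiv:1606.01278.

\bibitem[Hel08]{Hel} M.~Hellus, \emph{A note on the injective dimension of local cohomology modules}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2313--2321.

\bibitem[HNPW19]{HNPW} D.~J.~Hern\'andez, L.~N\'u\~nez-Betancourt, F.~P\'erez and E.~E.~Witt, \emph{Lyubeznik numbers and injective dimension in mixed characteristic}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7533--7557.

\bibitem[HS93]{HS} C.~Huneke and R.~Y.~Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. \textbf{339} (1993), 765--779.

\bibitem[Isl25]{Isl} S.~S.~Islam, \emph{Local cohomology modules of a regular affine domain}, arXiv:2511.05871.

\bibitem[Kas76]{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

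\bibitem[Lyu93]{Lyu93} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem[Lyu97]{Lyu97} G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem[Lyu00]{Lyu00} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra \textbf{28} (2000), 5867--5882.

\bibitem[LSW16]{LSW} G.~Lyubeznik, A.~K.~Singh and U.~Walther, \emph{Local cohomology modules supported at determinantal ideals}, J. Eur. Math. Soc. \textbf{18} (2016), 2545--2578.

\bibitem[Ma26]{Ma} L.~Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

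\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mur25]{Mur} T.~Murayama, \emph{Finiteness of associated primes for local cohomology modules of excellent locally unramified regular rings of finite Krull dimension}, arXiv:2506.17875.

\bibitem[Mus00]{Mus} M.~Musta\c{t}\u{a}, \emph{Local cohomology at monomial ideals}, J. Symbolic Comput. \textbf{29} (2000), 709--720.

\bibitem[MP19]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[NB13]{NB} L.~N\'u\~nez-Betancourt, \emph{Local cohomology modules of polynomial or power series rings over rings of small dimension}, Illinois J. Math. \textbf{57} (2013), 279--294.

\bibitem[Put14]{Put} T.~J.~Puthenpurakal, \emph{On injective resolutions of local cohomology modules}, Illinois J. Math. \textbf{58} (2014), 709--718.

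\bibitem[SZ17]{SZ} N.~Switala and W.~Zhang, \emph{A dichotomy for the injective dimension of $F$-finite $F$-modules and holonomic $D$-modules}, arXiv:1708.06481.

\bibitem[Tem08]{Tem08} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

\bibitem[Tem18]{Tem18} M.~Temkin, \emph{Functorial desingularization over $\QQ$: boundaries and the embedded case}, Israel J. Math. \textbf{224} (2018), 455--504.

\bibitem[Zha16]{Zha} W.~Zhang, \emph{On injective dimension of $F$-finite $F$-modules and holonomic $D$-modules}, arXiv:1606.00536.

\bibitem[Zho98]{Zho} C.~Zhou, \emph{Higher derivations and local cohomology modules}, J. Algebra \textbf{201} (1998), 363--372.

\end{thebibliography}

\end{document}
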